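\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\tref}[1]{Theorem~\ref{#1}}
\newcommand{\cref}[1]{Corollary~\ref{#1}}
\newcommand{\lref}[1]{Lemma~\ref{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Affine equivalence and curvature]{Affine equivalence does not preserve non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact CAT(0) space that is affinely equivalent to a space
which is not Busemann convex. This answers a question of Ivanov and Lytchak.
The equivalence can be made bi-H\"older with any exponent less than one.
In contrast, Lipschitz affine maps into Riemannian manifolds of finite or
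infinite dimension preserve Busemann convexity.
\end{abstract}

\maketitle

\section{Introduction}

Much of the curvature of a space can be read off from its parametrized
geodesics. Here and below a geodesic is a globally minimizing curve of constant
speed, possibly zero. A map between metric spaces is called affine if it takes
geodesics to geodesics, and two geodesic metrics on one set are called affinely
equivalent if they have the same geodesics. For instance, affinely equivalent
Riemannian metrics share their Levi-Civita connection and hence their Jacobi
operators. If one of them is non-positively curved, then so is the other.

Among general spaces the CAT(0) condition is not an affine invariant, since all
strictly convex norms on a plane are affinely equivalent. The natural substitute
is Busemann convexity, which requires $d(\gamma_0(t),\gamma_1(t))$ to be a convex
function of $t$ for all geodesics $\gamma_0,\gamma_1$. Ivanov and Lytchak asked in
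\cite[Question 2]{IL} whether a geodesic space that is affinely equivalent to a
Busemann convex space must itself be Busemann convex.

The answer is known to be positive if the given Busemann convex space is a smooth
Finsler manifold (\cite{IL}, building on \cite{Ohta} and \cite{Lyt}). By a theorem
of Hitzelberger and Lytchak \cite{HL}, it is also positive for convex subsets of
strictly convex normed spaces, in any dimension and without any continuity
assumption. The rigidity theorems for affine maps on CAT(0) spaces with geometric
group actions (\cite{BMS}, \cite{Len}) point in the same direction. We show that
the general answer is negative, even for compact spaces:

\begin{thm}\label{main}
There is a compact space $X$ with two affinely equivalent geodesic metrics $d_-$ and
$d_+$, both inducing its topology, such that $(X,d_-)$ is CAT(0), while $(X,d_+)$
is non-negatively curved and is not Busemann convex near any point.
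In addition, either one of the following can be arranged:
\begin{enumerate}
\item For a prescribed $\alpha\in(0,1)$, the identity between $(X,d_-)$ and $(X,d_+)$ is
$\alpha$-H\"older in both directions;
\item The space $(X,d_-)$ is a convex subset of the $\ell^2$-product of countably many
hyperbolic planes, and $(X,d_+)$ is a convex subset of the $\ell^2$-product of
countably many unit $2$-spheres.
\end{enumerate}
\end{thm}

Thus flatness is an affine invariant, by \cite{HL}, but the sign of the curvature is
not. The same phenomenon appears if one asks which spaces are affine images of
CAT(0) spaces. Affine images of Riemannian manifolds are very restricted
(\cite{Lyt}). For compact CAT(0) spaces we have:

\begin{cor}\label{images}
Let $p$ be a point of a real analytic Riemannian manifold and let $\alpha\in(0,1)$.
Then some compact convex neighborhood of $p$ is the image of a compact CAT(0) space
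under an $\alpha$-H\"older affine map.
\end{cor}

The exponent $1$ cannot be reached, because of the following positive result.
In it, a Riemannian manifold may be modelled on any Hilbert space.

\begin{thm}\label{lip}
Let $X$ be Busemann convex and let $f:X\to M$ be a Lipschitz affine map to a smooth
Riemannian manifold. Then $d(f\gamma_0(t),f\gamma_1(t))$ is convex in $t$ for all
geodesics $\gamma_0,\gamma_1$ in $X$. Moreover, $M$ has non-positive sectional
curvature at each interior point of $f(X)$.
\end{thm}

So the question of \cite{IL} has a positive answer if the equivalence is Lipschitz
and its target is a convex subset of a Riemannian manifold. By part (2) of
\tref{main}, continuity would not be enough here.

Our construction resembles the evaluation map of \cite{HL} and \cite{LS}. If a family of
affine functions separates the points of a space, then evaluating them embeds the
space into a vector space, and a norm on the latter gives a new metric for which
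the old geodesics are still geodesics. We use affine maps with curved
targets. The new ingredient is to let the maps depend holomorphically on a parameter.
Then every infinite subfamily with bounded parameters already separates points, and
different subfamilies can have targets with opposite signs of curvature.

To be precise, let $g_\kappa$, $\kappa\in[-1,1]$, be Riemannian metrics on a
neighborhood of $0\in\R^n$, with distance functions $d_\kappa$. We call $g_\kappa$ an
\emph{analytic family} if its matrix of coefficients extends to a holomorphic
function $g(\kappa,\zeta)$ on a neighborhood of $\C\times\{0\}$ in $\C\times\C^n$,
with $g(\kappa,0)=\mathrm{Id}$ for all $\kappa$.

Given $R>1$ and $r>0$, let $B$ be the closed ball of radius $r$ about $0$ in $\R^n$.
Let $X=X(R,r)$ be the set of holomorphic maps
$$
x:\{\kappa\in\C:\ |\kappa|<R\}\to\C^n
$$
that satisfy $|x|\leq r$ and take real values at real points. We give $X$ the topology
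of locally uniform convergence. For a finite Borel measure $\mu$ on $[-1,1]$ we set
$$
d_\mu(x,y)=\Big(\int d_\kappa\big(x(\kappa),y(\kappa)\big)^2\,d\mu(\kappa)\Big)^{1/2}.
$$
All our examples come from the next result.

\begin{thm}\label{family}
Let $g_\kappa$ be an analytic family, let $\alpha\in(0,1)$ and put $R=12^{1/(1-\alpha)}$.
For all sufficiently small $r$ the following hold:
\begin{enumerate}
\item For each $\kappa\in[-1,1]$, any two points of $B$ are joined by exactly one
geodesic of $d_\kappa$, and it lies in $B$;
\item If $\mu$ has infinite support, then $d_\mu$ is a uniquely geodesic metric on the
compact space $X$ and induces its topology. All these metrics are affinely equivalent;
\item For each of them and each $\kappa\in[-1,1]$, the evaluation
$E_\kappa:X\to(B,d_\kappa)$, $E_\kappa(x)=x(\kappa)$, is affine and surjective;
\item If $\mu$ is the Lebesgue measure on $[-1,0]$ or on $[0,1]$, then
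$d_\kappa(E_\kappa x,E_\kappa y)\leq 100\,d_\mu(x,y)^\alpha$ for all $x,y\in X$ and
$\kappa\in[-1,1]$.
\end{enumerate}
\end{thm}

The construction also says something about the regularity of affine functions.
Lipschitz affine functions on CAT($\kappa$) spaces come from isometric embeddings into
products with a Hilbert space (\cite{LS}). If affine functions separate the points
of a geodesic space, then so do the Lipschitz ones (\cite{HL}). Without the
separation assumption there is no such passage to Lipschitz functions:

\begin{cor}\label{functions}
For each $\alpha\in(0,1)$ there is a compact CAT(0) space that carries a non-constant
$\alpha$-H\"older affine function, but no non-constant Lipschitz affine function.
\end{cor}

\begin{rem}
Our spaces are infinite dimensional, and their geodesics cannot all be extended. We do
not decide the question of \cite{IL} for finite dimensional spaces, nor for
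bi-Lipschitz equivalences with arbitrary targets.
\end{rem}

Section \ref{prel} collects the facts we need. In Section \ref{conseq} we derive
\tref{main} and both corollaries from \tref{family}, which is proved in
Section \ref{constr}. Section \ref{lipcase} contains the proof of \tref{lip} and is
independent of the construction.

\section{Preliminaries}\label{prel}

\subsection{Metric spaces}
In a uniquely geodesic space we write $\gamma_{xy}:[0,1]\to X$ for the geodesic from $x$
to $y$, and $m(x,y)$ for its midpoint. A Busemann convex space is uniquely geodesic,
and the map $x\mapsto\gamma_{xy}(t)$ is $(1-t)$-Lipschitz for each $y$. In particular,
\begin{equation}\label{bus}
2\,d\big(m(x,y),m(x,z)\big)\leq d(y,z).
\end{equation}
A geodesic space is CAT(0) if and only if
\begin{equation}\label{cat}
d(z,\gamma(t))^2\leq(1-t)\,d(z,x)^2+t\,d(z,y)^2-t(1-t)\,d(x,y)^2
\end{equation}
for all points $z$ and all geodesics $\gamma:[0,1]\to X$ from $x$ to $y$. Such spaces
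are Busemann convex. A complete geodesic space is non-negatively curved if the opposite
inequality always holds. In that case, applying it twice gives the opposite of
\eqref{bus}. We refer to \cite{BH} and \cite{BBI}.

\subsection{Riemannian manifolds}\label{riem}
The following facts hold for manifolds modelled on a Hilbert space, see \cite{Kl}.
Each point has an open neighborhood $W$ in which any two points are joined by a
unique geodesic of $M$. This geodesic lies in $W$ and depends smoothly on its ends, and
$d^2$ is smooth on $W\times W$. We call such a set $W$ \emph{simple}.

For $a\in W$ put $F_a=\frac12d(a,\cdot)^2$. The flow of $-\nabla F_a$ at time $t\geq0$
is the map $y\mapsto\gamma_{ya}(1-e^{-t})$. Let $\gamma$ be a unit speed geodesic with
$\gamma(0)=p$, and denote by $Qw=\mathrm{R}(w,\gamma')\gamma'$ the Jacobi operator at $p$.
For $a=\gamma(\pm s)$ and $w\in T_pM$, the Jacobi equation gives
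\begin{equation}\label{hess}
\mathrm{Hess}_pF_a(w,w)=|w|^2-\frac{s^2}{3}\langle Qw,w\rangle+O(s^3).
\end{equation}

We will also use the product formula \cite[Section 4.1]{AMR}. Let $\phi,\psi,\Psi$ be
the local flows of smooth vector fields $V_1$, $V_2$, $V_1+V_2$. If $\Psi_t(y)$ is
defined, then it is the limit of $(\phi_{t/k}\circ\psi_{t/k})^k(y)$ as $k\to\infty$.

\subsection{Holomorphic functions}
The next lemma is a version of the classical two constants theorem. We include a
proof because the size of the exponent matters to us.

\begin{lem}\label{holo}
Let $\alpha\in(0,1)$ and $R=12^{1/(1-\alpha)}$. Let $\varphi$ be a holomorphic map from
$\{|\kappa|<R\}$ to $\C^n$ with $|\varphi|\leq1$. If $I$ is $[-1,0]$ or $[0,1]$, then
$$
\sup_{[-1,1]}|\varphi|\leq60\,\Vert\varphi\Vert_{L^2(I)}^{\alpha}.
$$
\end{lem}

\begin{proof}
By symmetry we may take $I=[0,1]$. The Legendre polynomials $L_j$ satisfy
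$|L_j|\leq6^j$ on $[-3,3]$, by Laplace's integral formula. Hence the polynomials
$\sqrt{2j+1}\,L_j(2\kappa-1)$, which are orthonormal on $I$, are bounded by $12^j$ on
$[-1,1]$. Expanding in them, we see that each polynomial map $P$ of degree less than $k$
satisfies $|P|\leq12^k\Vert P\Vert_{L^2(I)}$ on $[-1,1]$.

Put $\epsilon=\Vert\varphi\Vert_{L^2(I)}\leq1$. If $\epsilon=0$, then $\varphi=0$.
Otherwise choose $k\geq1$ with $R^{-k}<\epsilon\leq R^{1-k}$, and let $P$ be the sum of the
first $k$ terms of the Taylor series of $\varphi$. By Cauchy's estimates,
$|\varphi-P|\leq2R^{-k}\leq2\epsilon$ on $[-1,1]$. On this interval we therefore have
$$
|\varphi|\leq12^k\cdot3\epsilon+2\epsilon\leq60\cdot12^{k-1}\epsilon .
$$
Finally, $12^{k-1}=R^{(k-1)(1-\alpha)}\leq\epsilon^{\alpha-1}$.
\end{proof}

\section{Consequences of the construction}\label{conseq}

In this section we assume \tref{family}. All measures $\mu$ have infinite support.
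Points of $B$ are regarded as constant elements of $X$.

\subsection{Integration}\label{integr}
Since the evaluations are affine, the geodesic $\gamma_{xy}$ of $X$ is mapped by $E_\kappa$
to the $d_\kappa$-geodesic from $x(\kappa)$ to $y(\kappa)$. The inequality \eqref{cat} is
linear in the squared distances, so it can be integrated over $\kappa$. This is
the usual argument for $L^2$-spaces of maps, compare \cite{Mon}.

Hence, if $(B,d_\kappa)$ is CAT(0) for all $\kappa$ in the support of $\mu$, then so is
$(X,d_\mu)$. The same holds for non-negative curvature.

\subsection{Constant curvature}\label{const}
We prove \tref{main}. Take $n=2$ and
$$
g_\kappa=\frac{d\zeta_1^2+d\zeta_2^2}{\big(1+\frac{\kappa}{4}(\zeta_1^2+\zeta_2^2)\big)^2}.
$$
This is an analytic family, and $g_\kappa$ has constant curvature $\kappa$. So $(B,d_\kappa)$
is a small closed ball in the model plane of that curvature.

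Let $\mu_-$ be supported in $[-1,0]$ and $\mu_+$ in $[0,1]$, and put $d_\pm=d_{\mu_\pm}$.
By \tref{family}, these metrics are affinely equivalent and induce the compact topology
of $X$. By Subsection \ref{integr}, $d_-$ is CAT(0) and $d_+$ is non-negatively curved.

We claim that \eqref{bus} fails for $d_+$ in every neighborhood of every point $x\in X$.
First, in a small non-degenerate spherical triangle, the segment between the
midpoints of two sides is strictly longer than half of the third side. Indeed, consider
the map that doubles the distance from the common vertex of the two sides. It stretches
radial vectors by $2$ and all other vectors by less than $2$, and it takes this segment to
a curve joining the other two vertices.

Now choose $\kappa_0>0$ in the support of $\mu_+$, and $a,b\in B$ such that
$x(\kappa_0),a,b$ span a non-degenerate triangle for $g_{\kappa_0}$. For $t\in(0,1]$ put
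$y=\gamma_{xa}(t)$ and $z=\gamma_{xb}(t)$. Then
$$
2\,d_\kappa\big(E_\kappa m(x,y),E_\kappa m(x,z)\big)\geq d_\kappa(E_\kappa y,E_\kappa z)
$$
for all $\kappa\in[0,1]$. The inequality is strict at $\kappa_0$, and hence near $\kappa_0$.
Squaring and integrating, we get $2\,d_+(m(x,y),m(x,z))>d_+(y,z)$. Since $y$ and $z$ tend
to $x$ as $t\to0$, the claim follows.

To obtain (1) of \tref{main}, let $\mu_-$ and $\mu_+$ be the Lebesgue measures on $[-1,0]$
and $[0,1]$. Part (4) of \tref{family} gives $d_+\leq100\,d_-^\alpha$ and
$d_-\leq100\,d_+^\alpha$.

To obtain (2), let
$$
\mu_\pm=\sum_{j\geq1}2^{-j}\,\delta_{\pm2^{-j}}.
$$
The metric $2^{-j}g_{\pm2^{-j}}$ has curvature $\pm1$. Therefore
$x\mapsto(x(\pm2^{-j}))_{j\geq1}$ is an isometric embedding of $(X,d_\pm)$ into the
$\ell^2$-product of unit spheres, respectively of hyperbolic planes, based at the origins.
Its image is convex by (1) and (3) of \tref{family}. This proves \tref{main}.

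\begin{rem}
For this family, $d_\mu$ is Busemann convex if and only if $\mu((0,1])=0$. We have seen
that the condition is sufficient.

For the converse, let $P(\kappa)=(1+\kappa)^k$ and let $e_1,e_2$ be the standard basis. For
small $\epsilon>0$, the maps $x=0$, $y=\epsilon Pe_1$ and $z=\epsilon Pe_2$ belong to $X$.
For each $\kappa$ their values span a right triangle with equal legs
$\ell=\epsilon P(\kappa)+O(\epsilon^3)$. By the law of cosines, the square of its hypotenuse
is $2\ell^2-\kappa\ell^4/3+O(\ell^6)$. Applying this to $\ell$ and to $\ell/2$, we find
$$
4\,d_\mu\big(m(x,y),m(x,z)\big)^2-d_\mu(y,z)^2
=\frac{\epsilon^4}{4}\int\kappa P(\kappa)^4\,d\mu(\kappa)+O(\epsilon^6).
$$
If $\mu((0,1])>0$, then the integral is positive for large $k$, and \eqref{bus} fails.

In particular, $\mu=\mu_-+\eta\,\delta_1$ gives a metric that is not Busemann convex,
for every $\eta>0$. It dominates $d_-$ and converges to it uniformly as $\eta\to0$.
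Thus it does not help to assume that the equivalence \emph{onto} the Busemann convex
space is Lipschitz.
\end{rem}

\subsection{Analytic manifolds}
We prove \cref{images}. We may assume that the dimension is at least $2$. Write the given
metric $g$ in normal coordinates at $p$, which are analytic. Choose $A$ larger than the
absolute values of all sectional curvatures of $g$ at $p$. Let
$h=(1-A|\zeta|^2/4)^{-2}|d\zeta|^2$, a metric of curvature $-A$. Then
$$
g_\kappa=(1-\kappa)\,h+\kappa\,g
$$
is an analytic family with $g_1=g$.

At the origin, $g$ and $h$ are Euclidean and their first derivatives vanish. There the
curvature tensor depends linearly on the second derivatives of the metric. So a plane with
$g$-curvature $K$ has $g_\kappa$-curvature $-(1-\kappa)A+\kappa K$, which is negative for
$\kappa\in[-1,0]$. By compactness, all these metrics $g_\kappa$ are negatively curved on a
common neighborhood of the origin.

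Thus, for small $r$ and $\kappa\in[-1,0]$, the convex set $(B,d_\kappa)$ is locally CAT(0).
It is compact and simply connected, hence CAT(0) by the Cartan--Hadamard theorem
\cite[II.4.1]{BH}. Let $\mu$ be the Lebesgue measure on $[-1,0]$. Then $(X,d_\mu)$ is a compact
CAT(0) space, and $E_1$ is an $\alpha$-H\"older affine map onto the neighborhood $B$ of $p$.

\subsection{Affine functions}
We prove \cref{functions}. Take the family of Subsection \ref{const} and the Lebesgue
measure $\mu$ on $[-1,0]$. Since $g_0$ is Euclidean, the coordinates of $E_0$ are
non-constant $\alpha$-H\"older affine functions on the compact CAT(0) space $(X,d_\mu)$.

For $i=1,2$ define
$$
\Phi_i(x)=m\big(m(re_i,x),\,m(-re_i,x)\big),
$$
and put $\Phi=\Phi_1\circ\Phi_2$. These formulas make sense on $X$ and on each $(B,d_\kappa)$,
and the resulting maps commute with the evaluations and fix $0$.

Let $\kappa<0$. On $(B,d_\kappa)$ the map $\Phi_i$ is $\frac12$-Lipschitz. Its differential at
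$0$ multiplies $e_i$ by $\frac12$ and the other basis vector by $\frac\theta2$, where
$$
\theta=\cosh^{-2}\Big(\tfrac12\sqrt{-\kappa}\;d_\kappa(0,re_i)\Big)<1 .
$$
So $\Phi$ is $\frac14$-Lipschitz and its differential at $0$ is $\frac\theta4\,\mathrm{Id}$.
Therefore, for each $a\in B$, the numbers $4^kd_\kappa(\Phi^ka,0)$ are at most $d_\kappa(a,0)$
and tend to $0$. By dominated convergence, $4^kd_\mu(\Phi^kx,0)\to0$ for each $x\in X$.

Every affine function $u$ on $X$ satisfies $u(x)-u(0)=4^k\big(u(\Phi^kx)-u(0)\big)$.
If $u$ is Lipschitz, then the right hand side tends to $0$, and $u$ is constant.

\section{The construction}\label{constr}

In this section we prove \tref{family}. The main point is that $X$ is closed under
forming geodesics separately for each $\kappa$. This rests on Whitehead's argument for
the convexity of small balls \cite{Wh}, which we apply to the complexified
connections.

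\subsection{Choice of the radius}
We write $|\cdot|$ for the Hermitian norm on $\C^n$, and $|\cdot|_\kappa$ for the norm
defined by $g_\kappa$. Since $g(\kappa,0)=\mathrm{Id}$, the matrix $g(\kappa,\zeta)$ is
invertible near the compact set $\{|\kappa|\leq R\}\times\{0\}$. The usual formula for the
Christoffel symbols then defines complex bilinear maps
$\Gamma(\kappa,\zeta):\C^n\times\C^n\to\C^n$. They depend holomorphically on $(\kappa,\zeta)$
and are real for real $(\kappa,\zeta)$.

Choose $\rho>0$ and $N\geq1$ such that, for $|\kappa|<R$ and $|\zeta|,|\zeta'|<\rho$,
$$
\Vert\Gamma(\kappa,\zeta)\Vert\leq N,\qquad
\Vert\Gamma(\kappa,\zeta)-\Gamma(\kappa,\zeta')\Vert\leq N|\zeta-\zeta'|.
$$
Decreasing $\rho$, we may assume that for $\kappa\in[-1,1]$ every tangent vector $v$ of the real
ball of radius $\rho$ satisfies
\begin{equation}\label{norms}
\tfrac56|v|\leq|v|_\kappa\leq\tfrac65|v|.
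\end{equation}
From now on $r$ is any positive number with $10r\leq\min\{\rho,1/N\}$.

\subsection{Complex geodesics}

\begin{lem}\label{complex}
Let $|\kappa|<R$ and let $a,b\in\C^n$ with $|a|,|b|\leq r$. There is exactly one $C^2$ curve
$c=c_{\kappa,a,b}:[0,1]\to\C^n$ with
$$
c''=-\Gamma(\kappa,c)(c',c'),\qquad c(0)=a,\quad c(1)=b,\qquad|c'|\leq3r .
$$
It satisfies $|c|\leq r$. Moreover, for $x,y\in X$ and $t\in[0,1]$, the map
$$
\sigma_{xy}(t):\ \kappa\mapsto c_{\kappa,x(\kappa),y(\kappa)}(t)
$$
belongs to $X$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of $C^1$ curves $c$ from $a$ to $b$ with $|c'|\leq3r$. It is
complete with respect to the metric $\sup|c_1'-c_2'|$, which dominates $\sup|c_1-c_2|$.
Each $c\in\mathcal P$ satisfies $|c|\leq3r<\rho$. Define $Tc$ to be the curve from $a$ to $b$ with
$$
(Tc)''=-\Gamma(\kappa,c)(c',c').
$$
Any $C^2$ curve $u$ with $u(0)=u(1)=0$ satisfies $|u'|\leq\frac12\sup|u''|$. Consequently,
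$$
|(Tc)'|\leq|b-a|+\tfrac92Nr^2\leq3r,
$$
and for $c_1,c_2\in\mathcal P$ we have
$$
\sup|(Tc_1)'-(Tc_2)'|\leq\tfrac12(9Nr^2+6Nr)\sup|c_1'-c_2'|\leq\tfrac12\sup|c_1'-c_2'|.
$$
So $T$ has a unique fixed point $c\in\mathcal P$, which is the first claim. Along this curve,
$$
(|c|^2)''=2|c'|^2+2\,\mathrm{Re}\langle c,c''\rangle\geq2(1-3Nr)|c'|^2\geq0 .
$$
Hence $|c|^2$ is convex, and $|c|\leq r$.

Now let $a=x(\kappa)$ and $b=y(\kappa)$, and iterate $T$ starting from the straight segment.
By induction, each iterate and its $t$-derivative are continuous in $(\kappa,t)$, holomorphic
in $\kappa$, and real for real $\kappa$. The iterates converge uniformly in $(\kappa,t)$. Thus
$\sigma_{xy}(t)$ is holomorphic and real at real points. We have just seen that it is bounded
by $r$.
\end{proof}

\subsection{Real geodesics}
Let $\kappa\in[-1,1]$ and $a,b\in B$. By \eqref{norms}, the straight segment from $a$ to $b$ has
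$g_\kappa$-length at most $\frac65|a-b|\leq\frac{12}5r$. Every curve from $a$ to $b$ that leaves
the ball of radius $4r$ is longer than this. Hence a geodesic $c:[0,1]\to\R^n$ from $a$ to $b$
exists, and each such geodesic stays in that ball.

It solves the differential equation of \lref{complex}, and
$$
|c'|\leq\tfrac65|c'|_\kappa\leq\tfrac65\cdot\tfrac{12}5\,r\leq3r.
$$
So $c=c_{\kappa,a,b}$. This proves (1) of \tref{family}. We also obtain
\begin{equation}\label{dist}
\tfrac56|a-b|\leq d_\kappa(a,b)\leq\tfrac65|a-b|\qquad\text{for }a,b\in B.
\end{equation}

\subsection{Evaluation}
Let $\mu$ have infinite support. The support has an accumulation point in $[-1,1]$. By the
identity theorem, two elements of $X$ that agree $\mu$-almost everywhere are equal. Thus
$d_\mu$ separates points, and it is a metric by Minkowski's inequality.

By Montel's theorem, $X$ is compact. By \eqref{dist}, the identity from $X$ to $(X,d_\mu)$ is
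continuous, and hence a homeomorphism.

Let $x,y\in X$. For each $\kappa\in[-1,1]$, the curve $t\mapsto E_\kappa\sigma_{xy}(t)$ is the
$d_\kappa$-geodesic from $x(\kappa)$ to $y(\kappa)$. Integrating, we get
$$
d_\mu\big(\sigma_{xy}(s),\sigma_{xy}(t)\big)=|s-t|\,d_\mu(x,y).
$$
So $\sigma_{xy}$ is a geodesic for $d_\mu$.

To see that it is the only one, let $z\in X$ satisfy $d_\mu(x,z)=tD$ and $d_\mu(z,y)=(1-t)D$,
where $D=d_\mu(x,y)>0$. Consider the functions
$$
u=d_\kappa(x(\kappa),z(\kappa)),\quad v=d_\kappa(z(\kappa),y(\kappa)),\quad
w=d_\kappa(x(\kappa),y(\kappa))
$$
of $\kappa$. We have $0\leq w\leq u+v$, and in $L^2(\mu)$
$$
D=\Vert w\Vert\leq\Vert u+v\Vert\leq\Vert u\Vert+\Vert v\Vert=D.
$$
Since $L^2(\mu)$ is strictly convex, $u=tw$ and $v=(1-t)w$ almost everywhere. Geodesics in
$(B,d_\kappa)$ are unique, so $z(\kappa)=E_\kappa\sigma_{xy}(t)$ for almost all $\kappa$.
Therefore $z=\sigma_{xy}(t)$.

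Thus the geodesics of $d_\mu$ are precisely the curves $\sigma_{xy}$, and these do not depend on
$\mu$. This proves (2). It also shows that each $E_\kappa$ is affine. Since $X$ contains the
constant maps to $B$, we get (3).

Finally, let $\mu$ be the Lebesgue measure on $I=[-1,0]$ or $I=[0,1]$. We have
$|x-y|\leq2r\leq1$, so \lref{holo} and \eqref{dist} give
$$
d_\kappa(E_\kappa x,E_\kappa y)\leq\tfrac65\cdot60\,\Vert x-y\Vert_{L^2(I)}^\alpha
\leq100\,d_\mu(x,y)^\alpha .
$$
This is (4), and \tref{family} is proved.

\section{The Lipschitz case}\label{lipcase}

It remains to prove \tref{lip}. Let $X$ be Busemann convex, let $f:X\to M$ be affine and
$L$-Lipschitz, and put $C=f(X)$. If $W\subset M$ is simple, then the geodesic between two points
of $C\cap W$ is the image of the geodesic between any two of their preimages. In particular, it
lies in $C\cap W$.

Moving towards a point is an affine operation, and in $X$ it contracts distances at least at the
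Euclidean rate. In $M$, a composition of such moves therefore contracts at this rate up to a
factor that does not depend on the number of moves. The next lemma removes this factor by means
of the symmetry of the Hessian, as in the theory of symmetrizable operators \cite{Lax}.

\begin{lem}\label{jacobi}
Let $W$ be simple, and let $\gamma$ be a unit speed geodesic in $C\cap W$ having $p=\gamma(0)$ as
an interior point. Let $Q$ be its Jacobi operator at $p$. If $q\in C\cap W$ and $w=\gamma_{pq}'(0)$,
then $\langle Qw,w\rangle\leq0$.
\end{lem}

\begin{proof}
For small $s>0$ put $a=\gamma(-s)$ and $b=\gamma(s)$. Choose preimages
$\tilde a,\tilde b,\tilde p,\tilde q\in X$ of $a,b,p,q$. Let $\phi,\psi,\Psi$ be the flows of
$-\nabla F_a$, $-\nabla F_b$ and $-\nabla(F_a+F_b)$ on $W$. Define maps of $X$ by
$$
\tilde\phi_t(x)=\gamma_{x\tilde a}(1-e^{-t}),\qquad\tilde\psi_t(x)=\gamma_{x\tilde b}(1-e^{-t}).
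$$
Both are $e^{-t}$-Lipschitz. On $f^{-1}(W)$ we have $f\circ\tilde\phi_t=\phi_t\circ f$ and
$f\circ\tilde\psi_t=\psi_t\circ f$.

The point $y_\epsilon=\gamma_{pq}(\epsilon)$ has the preimage $\gamma_{\tilde p\tilde q}(\epsilon)$,
whose distance from $\tilde p$ is $\epsilon\,d(\tilde p,\tilde q)$. Hence, for all $k$, the map
$\Theta=(\phi_{t/k}\circ\psi_{t/k})^k$ satisfies
$$
d\big(\Theta(y_\epsilon),\Theta(p)\big)\leq L\,e^{-2t}\,\epsilon\,d(\tilde p,\tilde q).
$$
The flow $\Psi$ fixes $p$. So, for fixed $t$, the point $\Psi_t(y_\epsilon)$ is defined when
$\epsilon$ is small. Letting $k\to\infty$ and using the product formula, we obtain
$$
d\big(\Psi_t(y_\epsilon),p\big)\leq L\,e^{-2t}\,\epsilon\,d(\tilde p,\tilde q).
$$
The differential of $\Psi_t$ at $p$ is $e^{-tH}$, where $H$ is the bounded self-adjoint operator
that represents the Hessian of $F_a+F_b$ at $p$. Dividing by $\epsilon$ and letting $\epsilon\to0$,
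we get
\begin{equation}\label{decay}
|e^{-tH}w|\leq L\,d(\tilde p,\tilde q)\,e^{-2t}\qquad\text{for all }t\geq0.
\end{equation}

We may assume $w\neq0$. Since $H$ is self-adjoint,
$$
|e^{-(t_1+t_2)H/2}w|^2=\langle e^{-t_1H}w,e^{-t_2H}w\rangle\leq|e^{-t_1H}w|\,|e^{-t_2H}w|.
$$
Thus the function $t\mapsto\log|e^{-tH}w|+2t$ is convex. By \eqref{decay} it is bounded above on
$[0,\infty)$, so its derivative at $0$ is not positive. This says that
$\langle Hw,w\rangle\geq2|w|^2$. On the other hand, by \eqref{hess},
$$
\langle Hw,w\rangle=2|w|^2-\frac{2s^2}{3}\langle Qw,w\rangle+O(s^3).
$$
Letting $s\to0$, we arrive at $\langle Qw,w\rangle\leq0$.
\end{proof}

If $p$ is an interior point of $C$, then $\gamma'(0)$ and $w$ can be taken in arbitrary directions.
This proves the second assertion of \tref{lip}.

We prove the first assertion locally. Let $W$ be simple and let $a_0,a_1,b_0,b_1\in C\cap W$.
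Let $t\mapsto c(s,t)$ be the geodesic from $\gamma_{a_0a_1}(s)$ to $\gamma_{b_0b_1}(s)$. The map $c$
is smooth and takes values in $C\cap W$. For fixed $s\in(0,1)$, consider the Jacobi field
$J=\partial_sc$ along this geodesic, and put $T=\partial_tc$.

For $t\in(0,1)$, the vector $J(t)$ is the limit of $w_\epsilon/\epsilon$, where $w_\epsilon$ is the
initial vector of the geodesic from $c(s,t)$ to $c(s+\epsilon,t)$. By \lref{jacobi},
$\langle\mathrm{R}(J,T)T,J\rangle\leq0$; this is trivially true if $T=0$. By the Jacobi equation,
$|J|$ is then a convex function of $t$. Integrating over $s$, we get
$$
d\big(c(0,t),c(1,t)\big)\leq(1-t)\,d(a_0,a_1)+t\,d(b_0,b_1).
$$
The same applies to subsegments. Hence the distance between any two geodesics in $C\cap W$ is convex.

Now let $\gamma_0,\gamma_1:[0,1]\to X$ be arbitrary geodesics. Let $\eta_0$ be the geodesic from
$\gamma_0(0)$ to $\gamma_1(0)$, and $\eta_1$ the geodesic from $\gamma_0(1)$ to $\gamma_1(1)$. Let
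$\gamma_s$ be the geodesic from $\eta_0(s)$ to $\eta_1(s)$. By Busemann convexity, the map
$(s,t)\mapsto f\gamma_s(t)$ is continuous on $[0,1]^2$. Hence there is a subdivision
$0=s_0<\dots<s_k=1$ such that sufficiently short corresponding pieces of $f\gamma_{s_i}$ and
$f\gamma_{s_{i+1}}$ lie in a common simple set.

Each function $t\mapsto d(f\gamma_{s_i}(t),f\gamma_{s_{i+1}}(t))$ is then locally convex, and so
convex. We sum over $i$. Since $f\eta_0$ and $f\eta_1$ are geodesics, the values at $t=0$ and at $t=1$
add up to the distances between their ends. The triangle inequality gives
$$
d\big(f\gamma_0(t),f\gamma_1(t)\big)\leq(1-t)\,d\big(f\gamma_0(0),f\gamma_1(0)\big)
+t\,d\big(f\gamma_0(1),f\gamma_1(1)\big).
$$
Applying this to subsegments of $\gamma_0$ and $\gamma_1$ completes the proof of \tref{lip}.

\begin{thebibliography}{BMS16}

\bibitem[AMR88]{AMR}
R.~Abraham, J.~E. Marsden and T.~Ratiu,
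\emph{Manifolds, tensor analysis, and applications}, 2nd ed., Springer, 1988.

\bibitem[BBI01]{BBI}
D.~Burago, Yu.~Burago and S.~Ivanov,
\emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BMS16]{BMS}
H.~Bennett, C.~Mooney and R.~Spatzier,
Affine maps between CAT(0) spaces, \emph{Geom. Dedicata} 180 (2016), 1--16.

\bibitem[HL07]{HL}
P.~Hitzelberger and A.~Lytchak,
Spaces with many affine functions, \emph{Proc. Amer. Math. Soc.} 135 (2007), 2263--2271.

\bibitem[IL19]{IL}
S.~Ivanov and A.~Lytchak,
Rigidity of Busemann convex Finsler metrics, \emph{Comment. Math. Helv.} 94 (2019), 855--868.

\bibitem[Kli95]{Kl}
W.~Klingenberg, \emph{Riemannian geometry}, 2nd ed., de Gruyter, 1995.

\bibitem[Lax54]{Lax}
P.~D. Lax, Symmetrizable linear transformations,
\emph{Comm. Pure Appl. Math.} 7 (1954), 633--647.

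\bibitem[Len25]{Len}
D.~Lenze, Characterization of higher rank via affine maps, arXiv:2504.06456.

\bibitem[LS07]{LS}
A.~Lytchak and V.~Schroeder,
Affine functions on CAT($\kappa$)-spaces, \emph{Math. Z.} 255 (2007), 231--244.

\bibitem[Lyt12]{Lyt}
A.~Lytchak, Affine images of Riemannian manifolds, \emph{Math. Z.} 270 (2012), 809--817.

\bibitem[Mon06]{Mon}
N.~Monod, Superrigidity for irreducible lattices and geometric splitting,
\emph{J. Amer. Math. Soc.} 19 (2006), 781--814.

\bibitem[Oht03]{Ohta}
S.~Ohta, Totally geodesic maps into metric spaces, \emph{Math. Z.} 244 (2003), 47--65.

\bibitem[Whi32]{Wh}
J.~H.~C. Whitehead, Convex regions in the geometry of paths,
\emph{Quart. J. Math.} 3 (1932), 33--42.

\end{thebibliography}

\end{document}
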